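# A Leray–Hirsch proof of Bianchi's splitting theorem for punctured mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi proved that the mod 2 homology spectral sequence of the Birman exact sequence of a bordered surface collapses. He also determined the mod 2 homology of the surface braid groups as representations of the mapping class group. We obtain both results from one application of the Leray–Hirsch theorem with twisted coefficients. The proof consists of three short lemmas and gives a formula for the splitting.

## 1. Introduction

All homology and cohomology has coefficients in $\mathbb F_2$, or in a local system of $\mathbb F_2$-vector spaces.

Let $S$ be a compact connected surface with non-empty boundary, for example $\Sigma_{g,1}$. Let $M$ be its interior, and put $H=H_1(M)$. We write $\operatorname{Sym}^kH$ for the quotient of $H^{\otimes k}$ by the symmetric group $\mathfrak S_k$. Let $C_m(M)$ be the space of $m$-element subsets of $M$, and put $\beta_m(S)=\pi_1C_m(M)$ and $\mathrm{Br}_m=\pi_1C_m(\mathbb R^2)$.

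Let $\Gamma$ be the mapping class group of $S$ relative to $\partial S$, and let $\Gamma^m$ be the corresponding group with $m$ permutable punctures. These groups form the Birman exact sequence
$$1\to\beta_m(S)\to\Gamma^m\to\Gamma\to1. \tag{1}$$

**Theorem** (Bianchi). *Let $m\ge0$.*

**(a)** *The homology spectral sequence of (1) collapses at $E^2$, and for every $l\geq 0$,*
$$H_l(\Gamma^m)\;\cong\;\bigoplus_{i+q=l}H_i\big(\Gamma;H_q(\beta_m(S))\big).$$

**(b)** *For every $q\geq0$ there is an isomorphism of $\Gamma$-modules*
$$H_q(\beta_m(S))\;\cong\;\bigoplus_{p+k=m}H_{q-k}(\mathrm{Br}_p)\otimes\operatorname{Sym}^kH,$$
*where $\Gamma$ acts trivially on $H_*(\mathrm{Br}_p)$.*

For $S=\Sigma_{g,1}$, part (a) is the main theorem of [Bi], Theorem 1.1. Part (b) is its companion, Theorem 3.2, where $\bigoplus_pH_*(\mathrm{Br}_p)$ is written as Cohen's polynomial ring $\mathbb F_2[Q^j\varepsilon: j\ge0]$ [CLM]. Bianchi sketches the extension to the other bordered surfaces, orientable or not. We treat them all at once.

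### Previous work

The Betti numbers in (b) are due to Bödigheimer, Cohen and Taylor [BCT]. Bianchi notes that Löffler and Milgram [LM] had implicitly shown that the action factors through the symplectic group. His proof of the Theorem, in Sections 3–5 of [Bi], has four stages.

1. He constructs a cell structure on the one-point compactification of $C_m(M)$, and computes its differential and homology.
2. He identifies $H_m(C_m(M))$ equivariantly with $\operatorname{Sym}^mH$. This uses tuples of curves, several auxiliary configuration spaces, and an inductive removal of collisions with control of supports.
3. He shows, using a triangular intersection matrix, that these top classes freely generate a module over the homology of the classical braid groups.
4. He deduces the collapse by induction on $m$.

Later, Bianchi and Stavrou [BS] described the homology of $C_m(\Sigma_{g,1})$ over any commutative ring by Ext groups over a divided power algebra. This recovers the mod 2 computation for the fibre, again starting from a cell structure. I know of no proof of (a) in the literature other than Bianchi's.

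### What is new

The contribution of this note is the proof. We write down cohomology classes of $\Gamma^m$ with coefficients in the modules $\operatorname{Sym}^kH$. We then check that, on the fibre, their coordinates form a basis. Cap product with these classes is the isomorphism (a), and evaluation on the fibre is the isomorphism (b).

Because the classes are defined on the total space, equivariance and collapse are automatic. Stages 2–4 therefore disappear. Stage 1 is replaced by Lemma 3, which computes no differential.

Apart from textbook topology and the classical model of (1) recalled in §3, we use one fact, which concerns only the plane.

**Fuchs's theorem** [Fu]. *The homomorphism $\mathrm{Br}_p\to\mathfrak S_p$ induces a surjection $H^*(\mathfrak S_p)\to H^*(\mathrm{Br}_p)$.*

Fuchs proved more: the Stiefel–Whitney classes of the permutation representation generate $H^*(\mathrm{Br}_p)$ (see also [Ve, Theorem 8.10]). Bianchi's proof also relies on Fuchs's computation for the plane. The appendix derives the surjectivity from exactly the form of that computation which Bianchi uses.

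Several ingredients are borrowed. The filtration by the number of points on a system of arcs, and the submanifolds $e_u$ below, appear in [Bi]. The class $\theta_1$ is a version of Morita's twisted class [Mo], and $\theta_k$ is its Steenrod–Evens power [Ev]. Formula (3) is a transfer product as in [GSS]. It is Poincaré dual to the superposition product of [BS] and [RW].

## 2. Leray–Hirsch with twisted coefficients

The usual proof of the Leray–Hirsch theorem allows twisted coefficients.

**Lemma 1.** *Let $F\to X\xrightarrow{\rho}B$ be a fibre bundle over a connected CW complex. Let $V_j$ be finitely many $\pi_1B$-modules, and let $c_j\in H^{n_j}(X;V_j)$. Suppose that for every $q$ the map*
$$\mathrm{ev}\colon H_q(F)\to\bigoplus_{j:\,n_j=q}V_j,\qquad z\mapsto\big(\langle c_j|_F,z\rangle\big)_j,$$
*is bijective. Then $\mathrm{ev}$ is an isomorphism of $\pi_1B$-modules, the Serre spectral sequence collapses at $E^2$, and*
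$$\Phi\colon H_l(X)\to\bigoplus_jH_{l-n_j}(B;V_j),\qquad z\mapsto\big(\rho_*(z\cap c_j)\big)_j,$$
*is an isomorphism.*

*Proof.* Transporting a cycle of $F$ around a loop in $B$ is a homotopy in $X$. Along it, the value of $c_j$ is parallel transported. Hence $\mathrm{ev}$ is equivariant.

Choose cocycles representing the $c_j$. Then $\Phi$ comes from a chain map that respects the filtrations given by the skeleta of $B$. It therefore induces a map of spectral sequences.

Pull back along the characteristic map $D^s\to B$ of a cell. The bundle becomes $D^s\times F$, each $V_j$ becomes constant, and $c_j$ becomes $1\times c_j|_F$. Thus $\Phi$ sends $[D^s,\partial D^s]\times z$ to $[D^s,\partial D^s]\otimes\mathrm{ev}(z)$. So $\Phi$ is an isomorphism on $E^1$, hence on all later pages and on homology.

The target spectral sequence is a direct sum over $j$ of spectral sequences with a single non-zero row. It therefore collapses at $E^2$. ∎

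## 3. The classes

Let $G$ be the group of diffeomorphisms of $S$ that fix a chosen collar of $\partial S$ pointwise, so that $\pi_0G=\Gamma$. Choose a point $*\in M$ in the collar. Let $EG\to BG$ be a universal bundle over a CW complex. For a $G$-space $X$, write $X_{hG}=EG\times_GX$ and $H^*_G(X;V)=H^*(X_{hG};V)$.

The components of $G$ are contractible [ES], and $C_m(M)$ is aspherical [FN]. So
$$C_m(M)\to C_m(M)_{hG}\to BG$$
is a bundle of aspherical spaces. Its sequence of fundamental groups is (1) [Bir]. We will apply Lemma 1 to this bundle.

Present $S$ as a disc with $r$ one-handles. The open cocores are disjoint, properly embedded arcs $A_1,\dots,A_r\subset M$, which we take to miss $*$. Let $A$ be their union, so that $U=M\setminus A\cong\mathbb R^2$. Let $x_1,\dots,x_r$ be the basis of $H$ dual to the arcs under the intersection pairing.

For $u\in\mathbb Z_{\geq0}^r$, put $|u|=\sum u_i$ and $x^u=\prod x_i^{u_i}$. The monomials $x^u$ with $|u|=k$ form a basis of $\operatorname{Sym}^kH$. For such $u$, let
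$$e_u=\prod_iC_{u_i}(A_i)\subset C_k(M)$$
be the set of configurations with $u_i$ points on $A_i$ for each $i$. It is a properly embedded copy of $\mathbb R^k$. Let $\delta_u\in H^k(C_k(M))$ be its Poincaré dual.

The arcs are not $G$-invariant, but the sum $\sum\delta_ux^u$ extends over the total space.

**Lemma 2.** *For each $k\geq0$ there is a class $\theta_k\in H^k_G(C_k(M);\operatorname{Sym}^kH)$ whose restriction to the fibre $C_k(M)$ is $\sum_{|u|=k}\delta_u\,x^u$.*

*Proof.* Put $\theta_0=1$, and let $k\geq1$. Let $T\subset M^k$ be the set of tuples with some coordinate equal to $*$. Since $M$ is homotopy equivalent to a wedge of circles, the Künneth formula shows that $H_*(M^k,T)$ is $H^{\otimes k}$, concentrated in degree $k$.

Let $K$ be either $G\times\mathfrak S_k$ or $\mathfrak S_k$. The Serre spectral sequence for the $K$-equivariant cohomology of $(M^k,T)$ has only one non-zero row. Hence restriction to the fibre is an isomorphism
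$$H^k_K(M^k,T;\operatorname{Sym}^kH)\;\cong\;\operatorname{Hom}_K(H^{\otimes k},\operatorname{Sym}^kH). \tag{2}$$

For $K=G\times\mathfrak S_k$, let $\tilde\theta$ be the class corresponding to the quotient map $H^{\otimes k}\to\operatorname{Sym}^kH$. Restrict it to the ordered configuration space $\widetilde C_k(M)\subset M^k$. As $\mathfrak S_k$ acts freely there, we get a class
$$\theta_k\in H^k_{G\times\mathfrak S_k}(\widetilde C_k(M);\operatorname{Sym}^kH)=H^k_G(C_k(M);\operatorname{Sym}^kH).$$

To compute its restriction to the fibre, forget the action of $G$. Let $N_u\subset M^k$ be the union of those products $A_{i_1}\times\dots\times A_{i_k}$ for which $x_{i_1}\cdots x_{i_k}=x^u$. This is a properly embedded, $\mathfrak S_k$-invariant submanifold of codimension $k$, disjoint from $T$. Its equivariant Thom class gives an element $\tau_u\in H^k_{\mathfrak S_k}(M^k,T)$.

Counting intersections, $\tau_u$ takes the value $1$ on $x_{i_1}\otimes\dots\otimes x_{i_k}$ if $x_{i_1}\cdots x_{i_k}=x^u$, and the value $0$ otherwise. So $\sum_u\tau_ux^u$ also corresponds to the quotient map. By (2) for $K=\mathfrak S_k$, it equals the restriction of $\tilde\theta$.

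Finally, on $\widetilde C_k(M)/\mathfrak S_k$ the class $\tau_u$ becomes the dual of the submanifold $(N_u\cap\widetilde C_k(M))/\mathfrak S_k=e_u$. That is, it becomes $\delta_u$. ∎

Each $w\in H^*(\mathfrak S_p)$ gives a characteristic class of the $\mathfrak S_p$-covering $\widetilde C_p(M)_{hG}\to C_p(M)_{hG}$. We denote this class, and its restrictions, again by $w$. By Fuchs's theorem, we can choose a finite set $W_p$ of homogeneous elements of $H^*(\mathfrak S_p)$ that restricts to a basis of $H^*(C_p(U))=H^*(\mathrm{Br}_p)$.

For $p+k=m$, let
$$C_{p,k}=\{(P,Q)\in C_p(M)\times C_k(M):P\cap Q=\emptyset\}.$$
It has $G$-equivariant maps $a(P,Q)=P$, $\ b(P,Q)=Q$ and $\pi(P,Q)=P\cup Q$. The map $\pi\colon C_{p,k}\to C_m(M)$ is a finite covering, so it has a transfer $\pi_!$. For $w\in W_p$, define
$$c_{k,w}=\pi_!\big(a^*w\cup b^*\theta_k\big)\in H_G^{\deg w+k}\big(C_m(M);\operatorname{Sym}^kH\big). \tag{3}$$

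Transfer commutes with restriction to the fibre. By Lemma 2, the restriction of $c_{k,w}$ to $C_m(M)$ is therefore
$$\sum_{|u|=k}y_{u,w}\,x^u,\qquad\text{where}\quad y_{u,w}=\pi_!\big(a^*w\cup b^*\delta_u\big). \tag{4}$$

## 4. A basis on the fibre

The group $G$ plays no role in this section.

**Lemma 3.** *The classes $y_{u,w}$, for $|u|\le m$ and $w\in W_{m-|u|}$, form a basis of $H^*(C_m(M))$.*

*Proof.* We use Borel–Moore homology $H^{BM}_*$. Recall that proper pushforward commutes with restriction to an open subset of the target. Recall also that Poincaré duality identifies the cohomology of a manifold with its Borel–Moore homology, and turns the transfer of a finite covering into pushforward.

Let $Z_k\subset C_m(M)$ be the closed set of configurations with at least $k$ points on $A$. Thus $Z_0=C_m(M)$ and $Z_{m+1}=\emptyset$.

Fix $k$ and put $p=m-k$. For $|u|=k$, let $Y_u=b^{-1}(e_u)\subset C_{p,k}$. Since $b$ is a submersion, $Y_u$ is a properly embedded submanifold dual to $b^*\delta_u$. The covering $\pi$ restricts to a proper map
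$$\pi\colon\coprod_{|u|=k}Y_u\to Z_k. \tag{5}$$
Hence $y_{u,w}$ is Poincaré dual to the image in $H^{BM}_*(Z_0)$ of
$$z_{u,w}=\pi_*\big([Y_u]\cap a^*w\big)\in H^{BM}_*(Z_k).$$

A configuration with exactly $k$ points on $A$ has exactly one preimage $(P,Q)$ under (5), because $Q$ must consist of those $k$ points. So over the open set $Z_k\setminus Z_{k+1}$, the map (5) is a proper bijection. It is therefore a homeomorphism
$$\coprod_{|u|=k}C_p(U)\times e_u\;\cong\;Z_k\setminus Z_{k+1}.$$
The restriction of $z_{u,w}$ to this manifold is dual to $w\times1$ on the component $C_p(U)\times e_u$, and it is zero on the other components. Each $e_u$ is contractible, and $W_p$ gives a basis of $H^*(C_p(U))$. So the classes $z_{u,w}$ with $|u|=k$ restrict to a basis of $H^{BM}_*(Z_k\setminus Z_{k+1})$.

In particular the restriction map is onto. The long exact sequence of the closed subset $Z_{k+1}\subset Z_k$ thus breaks into short exact sequences
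$$0\to H^{BM}_*(Z_{k+1})\to H^{BM}_*(Z_k)\to H^{BM}_*(Z_k\setminus Z_{k+1})\to0.$$
By downward induction on $k$, the images of the $z_{u,w}$ with $|u|\ge k$ form a basis of $H^{BM}_*(Z_k)$. The case $k=0$ is the lemma. ∎

## 5. Proof of the Theorem

Consider the bundle $\rho\colon C_m(M)_{hG}\to BG$ and the classes $c_{k,w}$, for $0\leq k\leq m$ and $w\in W_{m-k}$. By (4), the coordinates of the map $\mathrm{ev}$ in the monomial bases are the functionals $\langle y_{u,w},-\rangle$. Lemma 3 therefore says that $\mathrm{ev}$ is bijective.

Lemma 1 now gives an isomorphism of $\Gamma$-modules
$$H_q(\beta_m(S))\;\cong\bigoplus_{(k,w):\ k+\deg w=q}\operatorname{Sym}^kH. \tag{6}$$
The elements of $W_p$ index the dual basis of $H_*(\mathrm{Br}_p)$, so this is (b).

Lemma 1 also gives the collapse of the spectral sequence, and the isomorphism
$$H_l(\Gamma^m)\xrightarrow{\ \cong\ }\bigoplus_{(k,w)}H_{l-k-\deg w}\big(\Gamma;\operatorname{Sym}^kH\big),\qquad z\mapsto\big(\rho_*(z\cap c_{k,w})\big)_{k,w}. \tag{7}$$
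By (6), the right-hand side is $\bigoplus_{i+q=l}H_i\big(\Gamma;H_q(\beta_m(S))\big)$. This proves (a). ∎

**Remark 1.** The isomorphism (b) has the normalisations stated in [Bi, Theorem 3.2]. For $u\ne0$ the class $y_{u,w}$ is supported on $Z_1$, so it vanishes on $C_m(U)$, while $y_{0,w}=w$. Hence the image of a class $\alpha\in H_*(C_m(U))$ from the disc corresponds to $\alpha\otimes1$. For $m=q=1$, the isomorphism is the identity of $H$.

**Remark 2.** Lemmas 2 and 3 use nothing about $G$ except that it fixes $*$. So the collapse and formula (7) hold for the fibrewise configuration space of any $M$-bundle over a connected CW complex whose structure group fixes a point of $M$. Once the sets $W_p$ are chosen, the isomorphism is natural under pullback of such bundles.

## Appendix. Proof of Fuchs's theorem

We first recall Fuchs's additive computation [Fu]. For positive integers $n_1,\dots,n_l$ with sum $p$, let $[n_1|\cdots|n_l]\subset C_p(\mathbb R^2)$ consist of the configurations lying on $l$ vertical lines, with $n_i$ points on the $i$-th line from the left. This is an open cell of dimension $p+l$. These cells and the point at infinity form a CW structure on the one-point compactification. Counting the ways in which two adjacent lines can merge gives
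$$\partial[n_1|\cdots|n_l]=\sum_{i=1}^{l-1}\binom{n_i+n_{i+1}}{n_i}[n_1|\cdots|n_i+n_{i+1}|\cdots|n_l].$$

Summed over $p$, this is the reduced bar complex of the divided power algebra, which has basis $t_n$ and product $t_it_j=\binom{i+j}{i}t_{i+j}$. Modulo 2 this algebra is $\bigotimes_{j\geq0}\mathbb F_2[t_{2^j}]/(t_{2^j}^2)$. The bar complex of the $j$-th factor has zero differential and basis the words $[2^j|\cdots|2^j]$. By the Künneth formula, shuffle products of such words, one for each $j$, form a basis of the homology.

Thus $H^{BM}_*(C_p(\mathbb R^2))$ has a basis $\kappa_\lambda$ indexed by the partitions $\lambda$ of $p$ into powers of 2. Here $\kappa_\lambda$ is the sum of the distinct cells whose entries are the parts of $\lambda$ in some order. This is the statement used in [Bi].

It remains to show that the Poincaré dual of each $\kappa_\lambda$ comes from $H^*(\mathfrak S_p)$. Suppose $\lambda$ has $l$ parts, and partition $\{1,\dots,p\}$ into blocks of these sizes. Let $K\le\mathfrak S_p$ be the stabiliser of this unordered set partition. Let $L\subset\mathbb R^p$ be the space of vectors that are constant on each block.

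Taking first coordinates gives a $K$-equivariant submersion $\widetilde C_p(\mathbb R^2)\to\mathbb R^p/L$. This is a transverse section of the associated vector bundle over $\widetilde C_p(\mathbb R^2)/K$. Its zero set $Y$ has dimension $p+l$. It is dual to the pullback of the top Stiefel–Whitney class $v\in H^{p-l}(K)$ of the representation $\mathbb R^p/L$.

The finite covering $\widetilde C_p(\mathbb R^2)/K\to C_p(\mathbb R^2)$ maps $Y$ properly into the $(p+l)$-skeleton. Under this map, $Y$ covers each cell of $\kappa_\lambda$ exactly once and meets no other $(p+l)$-cell. So $[Y]$ pushes forward to $\kappa_\lambda$. Hence $\kappa_\lambda$ is dual to the image of $\operatorname{tr}_K^{\mathfrak S_p}(v)\in H^*(\mathfrak S_p)$. ∎
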